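# A short proof of the covering theorem for laura algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assem, Bustamante and Le Meur showed how a Galois covering of the connecting component of a laura algebra induces a covering of the algebra. We give a short proof. We lift a two-term coresolution of each indecomposable projective module, and the covering is the category formed by the translates of these lifts. The proof covers the non-standard case, where it also corrects a step of the original argument.

## 1. Introduction

Let $A$ be a basic connected finite-dimensional algebra over an algebraically closed field $k$. Let $\mathcal L_A$ be the class of indecomposable modules all of whose predecessors have projective dimension at most one, and define $\mathcal R_A$ dually. The algebra $A$ is *laura* if all but finitely many indecomposables lie in $\mathcal L_A\cup\mathcal R_A$.

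An Auslander–Reiten component $\Gamma$ of a laura algebra is a *connecting component* in either of two cases:

- $A$ is tilted and $\Gamma$ contains a complete slice;
- $A$ is not quasi-tilted and $\Gamma$ is the unique component containing both a projective and an injective.

The algebra is *standard* if it has connecting components and these are standard, that is, $\operatorname{ind}\Gamma$ is isomorphic to the mesh category $k(\Gamma)$ by a functor fixing the vertices.

**Theorem.** *Let $A$ be a laura algebra with connecting component $\Gamma$. Let $\pi:\tilde\Gamma\to\Gamma$ be a Galois covering with group $G$ which admits a well-behaved covering functor $k(\tilde\Gamma)\to\operatorname{ind}\Gamma$. Then:*

1. *There is a covering functor $F:\tilde A\to A$, with $\tilde A$ connected and locally bounded, whose fibres are in bijection with $G$.*
2. *There are a well-behaved covering functor $p:k(\tilde\Gamma)\to\operatorname{ind}\Gamma$ and a fully faithful functor $\Phi:k(\tilde\Gamma)\to\operatorname{mod}\tilde A$ with $F_\lambda\Phi\cong p$.*
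3. *If $A$ is standard, one can take for $p$ the composite $k(\tilde\Gamma)\to k(\Gamma)\cong\operatorname{ind}\Gamma$. Then $F$ is a Galois covering with group $G$, and $\Phi$ is $G$-equivariant.*

### Previous work

The representation-finite case goes back to Riedtmann [Rie] and Bongartz–Gabriel [BG]. There all projectives lie in $\Gamma$, and $\tilde A$ is their preimage in $k(\tilde\Gamma)$. Le Meur [LM] treated Galois coverings of weakly shod algebras.

The general result is the main theorem of Assem, Bustamante and Le Meur [ABL, Theorem 1], refined in their Theorems 6.3 and 7.1. I know of no other proof. Theirs occupies Sections 4–7 of [ABL]. It lifts silting complexes through mutations in the derived category and covers the left support of $A$. It then builds a functor to modules over that covering in three stages, and finally glues a triangular matrix category.

### What is new

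We define $\tilde A$ in one step, as a category of two-term complexes. The covering property is then immediate. The standard case takes Sections 3 and 4, and the non-standard case needs one more proposition (Section 5). We use no result proved in [ABL], and no derived categories or mutations. The only facts about laura algebras that we use are (A) and (B) below, which are also the starting point of [ABL].

In the non-standard case we obtain that $\Phi$ is full, whereas [ABL] claims only faithfulness.

One point of the statement needs comment. Theorem 1 of [ABL] does not mention $p$ in its conclusion. The first assertion of their Theorem 6.3 keeps the initially given $p$ but does not mention the fibres, so as printed it is satisfied by $F=\mathrm{id}$ and $\Phi=p$. The meaningful statement asks for one $F$ with all the properties, as above. For that statement **it is necessary to allow $p$ to change**. Section 6 gives a counterexample for a prescribed $p$, and a counterexample to [ABL, Proposition 4.2].

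Section 7 deduces the second theorem of [ABL], on simple connectedness.

## 2. Conventions and standard facts

### Coverings

We identify $A$ with the category of its indecomposable projectives $P_1,\dots,P_r$, and a module $X$ with the functor $\operatorname{Hom}(-,X)$ on this category.

A linear functor $F:\mathcal E\to\mathcal B$, surjective on objects, is a *covering functor* if it induces bijections
$$\bigoplus_{Fx'=Fx}\mathcal E(x',y)\longrightarrow\mathcal B(Fx,Fy)\longleftarrow\bigoplus_{Fy'=Fy}\mathcal E(x,y').$$
It is *Galois* with group $G$ if moreover $G$ acts on $\mathcal E$, with $Fg=F$ for all $g$, and simply transitively on each fibre. The pull-up $F^*X=X\circ F$ has an exact left adjoint $F_\lambda$, with $F_\lambda M(b)=\bigoplus_{Fx=b}M(x)$ [BG, 3.2].

As usual, a Galois covering $\tilde\Gamma$ of $\Gamma$ is connected. If $\alpha:x\to y$ is an arrow and $x$ is not injective, $\alpha':y\to\tau^{-1}x$ denotes the arrow paired with $\alpha$ in the mesh. These pairings are preserved by $\pi$ and by $G$.

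Let $R$ be the radical of $\operatorname{mod}A$. A *frame* $f$ assigns a map $f(\alpha):\pi x\to\pi y$ to each arrow $\alpha:x\to y$ of $\tilde\Gamma$, in such a way that the arrows leaving any vertex give a source map and those entering it give a sink map. (These are the minimal left and right almost split maps.) Equivalently, the arrows from $x$ to vertices over $Y$ give a basis of $(R/R^2)(\pi x,Y)$, and dually [ASS, IV.4]. So the condition depends only on $f$ modulo $R^2$.

The *defect* of $f$ at a non-injective vertex $x$ is
$$\delta_x(f)=\sum_{\alpha\text{ leaving }x}f(\alpha')f(\alpha).$$
A *well-behaved functor* $k(\tilde\Gamma)\to\operatorname{ind}\Gamma$ is the same as a frame whose defects all vanish. It sends meshes to almost split sequences.

### The connecting component

We use two known facts.

**(A)** $\Gamma$ is generalised standard: for $X,Y\in\Gamma$, we have $R^N(X,Y)=0$ for large $N$.

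**(B)** $\Gamma$ has a finite, possibly empty, full subquiver $\Sigma$ with the following properties.

- $\Sigma$ is a *left section*: it is acyclic and convex, and for each predecessor $X$ of $\Sigma$ in $\Gamma$ there is a unique $n\ge0$ with $\tau^{-n}X\in\Sigma$.
- $B=A/\operatorname{Ann}\Sigma$ is a product of tilted algebras, and the direct sum of the modules in $\Sigma$ is a tilting $B$-module.
- Each $P_i$ either is a projective $B$-module, or lies in $\Gamma$ and is not a predecessor of $\Sigma$.

If $A$ is tilted, take a complete slice and $B=A$; see [ASS, Ch. VIII] and [Sk]. Otherwise take the Ext-injectives of $\operatorname{add}\mathcal L_A$, so that $B$ is the left support of $A$; see [AC], [ACT, 4.4, 5.1] and [As, 2.1, Theorem B].

Here are some elementary consequences. Given a frame $f$, factor repeatedly through source maps and use (A). With $R^0=\operatorname{Hom}$, this gives:

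**(C)** $R^n(\pi x,Y)$ is spanned by the images under $f$ of the paths of length at least $n$ from $x$ to vertices over $Y$. The dual statement also holds.

Let $\Gamma^{\le}$ be the full subquiver of predecessors of $\Sigma$, including $\Sigma$. Put $\Gamma^-=\Gamma^{\le}\setminus\Sigma$ and $\Gamma^+=\Gamma\setminus\Gamma^-$. Tildes denote preimages in $\tilde\Gamma$. The definition of a left section gives:

**(D)** There is no path from $\Gamma^+$ to $\Gamma^-$. A vertex $X$ lies in $\Gamma^-$ if and only if it is non-injective and $\tau^{-1}X\in\Gamma^{\le}$.

By (C) and (D), $\operatorname{Hom}(X,\tau S)=0$ for $X\in\Gamma^+$ and $S\in\Sigma$. The Auslander–Reiten formula therefore gives:

**(E)** $\operatorname{Ext}^1_A(S,X)=0$ for $S\in\Sigma$ and $X\in\Gamma^+$.

Finally, consider an arrow $\tau^nS\to\tau^mS'$ with $S,S'\in\Sigma$ and $m\ge n\ge 0$. It yields an arrow $S\to\tau^{m-n}S'$, so $m=n$ by (D), and $S\to S'$ is an arrow of $\Sigma$. Hence $\Gamma^{\le}$ contains no infinite path $X_0\to X_1\to\cdots$. We may therefore argue by *induction from right to left*: when treating $X\in\Gamma^-$, we may assume that its proper successors in $\Gamma^{\le}$ have been treated. These include all other vertices of the mesh starting at $X$.

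## 3. Rigid representations of quivers lift

The following lemma is known. It follows from Ringel's theorem that exceptional modules are tree modules [R1, R2], and also from Paquette–Prasad–Wehlau [PPW, Corollary 5.12]. We give a direct proof, valid in every characteristic. It adapts the familiar device of grading a rigid module by generalised eigenspaces; compare [KMV].

**Lemma 1.** *Let $\pi:\tilde Q\to Q$ be a covering of a finite quiver. Let $M$ be a finite-dimensional representation of $Q$ with $\operatorname{Ext}^1(M,M)=0$. Then $M$ is the push-down of a finite-dimensional representation of $\tilde Q$.*

*Proof.* Decompose the spaces $M_x$ into nonzero subspaces $V_i$ so that each map $M_a$ has at most one nonzero block in each block row and each block column. The trivial decomposition qualifies. Choose one with the largest number of summands.

Let $\Delta$ be the quiver with a vertex $i$ for each $V_i$ and an arrow $b:i\to j$ for each nonzero block $V_b:V_i\to V_j$. It comes with a quiver morphism $\Delta\to Q$. We claim that $\Delta$ is a forest.

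Fix an arrow $c$ of $\Delta$, and put $\varepsilon_c=1$ and $\varepsilon_b=0$ for $b\ne c$. Since $\operatorname{Ext}^1(M,M)=0$, every family of linear maps $(\xi_a:M_x\to M_y)_{a:x\to y}$ has the form $\xi_a=h_yM_a-M_ah_x$ with $h_x\in\operatorname{End}_kM_x$. Apply this to the family whose only nonzero block is $V_c$. By the condition on rows and columns, the diagonal blocks $h_i\in\operatorname{End}_kV_i$ satisfy
$$h_jV_b-V_bh_i=\varepsilon_bV_b\qquad\text{for every }b:i\to j.$$
So $V_b$ maps the generalised $\lambda$-eigenspace of $h_i$ into the generalised $(\lambda+\varepsilon_b)$-eigenspace of $h_j$. These eigenspaces therefore form another decomposition of the allowed kind.

By maximality, each $h_i$ has a single eigenvalue $\lambda_i$. Then $\lambda_j-\lambda_i=\varepsilon_b$ for every $b:i\to j$. Summing around an unoriented cycle through $c$ would give $0=\pm1$. Since $c$ was arbitrary, $\Delta$ is a forest.

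Hence $\Delta\to Q$ lifts to $\tilde Q$. Placing each $V_i$ and each $V_b$ at its image in $\tilde Q$ gives the required representation. ∎

## 4. The construction

Call a well-behaved covering functor $p$ *left invariant* if $p(g\alpha)=p(\alpha)$ for all $g\in G$ and all arrows $\alpha$ of $\tilde\Gamma^{\le}$. If $A$ is standard, the functor in part 3 of the Theorem is invariant on all arrows. In general, a left invariant functor exists by Proposition 2 below.

We now prove the Theorem for any left invariant $p$.

### Step 1. Lifting the projectives

Let $\mathcal K$ be the homotopy category of bounded complexes of formal finite direct sums of objects of $k(\tilde\Gamma)$. Both $p$ and the action of $G$ extend termwise to complexes.

For each $i$ we construct a complex $E_i=(E_i^0\to E_i^1)$ and an exact sequence
$$0\to P_i\to pE_i^0\xrightarrow{\,d\,}pE_i^1\to0.\tag{1}$$

If $P_i$ is not a $B$-module, it lies in $\Gamma^+$. Take for $E_i^0$ a vertex over $P_i$, and put $E_i^1=0$.

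Suppose that $P_i$ is a $B$-module. By (B) there is an exact sequence $0\to P_i\to T^0\to T^1\to0$ with $T^0,T^1\in\operatorname{add}\Sigma$.

The subquiver $\tilde\Sigma$ is convex and contains no mesh, so it spans its path category $k\tilde\Sigma$ inside $k(\tilde\Gamma)$. By invariance, the restriction of $p$ factors as $k\tilde\Sigma\to k\Sigma\to\operatorname{ind}\Sigma$. The first functor and the composite are covering functors, so the second is an isomorphism.

Thus $M=\operatorname{Hom}(P_i,-)|_\Sigma$ is a representation of the quiver $\Sigma$. By (E) it has the projective resolution
$$0\to\operatorname{Hom}(T^1,-)|_\Sigma\to\operatorname{Hom}(T^0,-)|_\Sigma\to M\to0.$$
By Yoneda's lemma and the projectivity of $P_i$,
$$\operatorname{Ext}^1(M,M)=\operatorname{coker}\bigl(\operatorname{Hom}(P_i,T^0)\to\operatorname{Hom}(P_i,T^1)\bigr)=0.$$

Lemma 1 lifts $M$ to a representation $\tilde M$ of $\tilde\Sigma$. Its standard projective resolution
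$$0\to k\tilde\Sigma(E_i^1,-)\to k\tilde\Sigma(E_i^0,-)\to\tilde M\to0$$
defines a complex $E_i$ with terms in $\operatorname{add}\tilde\Sigma$. This resolution pushes down to a second projective resolution of $M$. Hence $pE_i$ is homotopy equivalent to $(T^0\to T^1)$, which gives (1).

In both cases, $p(gE_i)=pE_i$ for every $g\in G$.

### Step 2. The basic bijections

Let $V$ be one of the $E_j$, or a vertex of $\tilde\Gamma^+$ placed in degree $0$. Then $H^0$ identifies the homotopy classes of maps $pE_i\to pV$ with $\operatorname{Hom}(P_i,H^0pV)$.

Indeed, by (E) any map $P_i\to H^0pV$ extends to $u^0:pE_i^0\to pV^0$, and by (1) this induces $u^1:pE_i^1\to pV^1$. If a chain map $(u^0,u^1)$ vanishes on $P_i$, then $u^0=\eta d$ for some $\eta$. This $\eta$ is a null-homotopy, because $d$ is surjective.

Now $p$ is a covering functor, and it takes the same value on all translates of $E_i$, and on all translates of $V$. So for $g,h\in G$ it induces isomorphisms of Hom complexes
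$$\bigoplus_{g'}\operatorname{Hom}^\bullet(g'E_i,hV)\cong\operatorname{Hom}^\bullet(pE_i,pV)\cong\bigoplus_{h'}\operatorname{Hom}^\bullet(gE_i,h'V).$$
Taking cohomology, we find that $H^0p$ induces bijections
$$\bigoplus_{g'\in G}\mathcal K(g'E_i,hV)\xrightarrow{\ \sim\ }\operatorname{Hom}(P_i,H^0pV)\xleftarrow{\ \sim\ }\bigoplus_{h'\in G}\mathcal K(gE_i,h'V).\tag{2}$$

### Step 3. The covering

Let $\tilde A$ have the objects $(i,g)$ for $1\le i\le r$ and $g\in G$, and put
$$\tilde A\bigl((i,g),(j,h)\bigr)=\mathcal K(gE_i,hE_j),\qquad F(i,g)=P_i,\qquad F(u)=H^0p(u).$$
By (2), $F$ is a covering functor. Its fibres are copies of $G$.

We check that $\tilde A$ is locally bounded. The finiteness conditions follow from (2). Each endomorphism algebra is a subalgebra of some $\operatorname{End}P_i$, hence is local. It remains to see that $(i,g)\not\cong(i,h)$ for $g\ne h$.

- If $P_i$ is a $B$-module, then $\operatorname{End}P_i=k$, because tilted algebras have acyclic quivers. So $\mathcal K(gE_i,hE_i)=0$ by (2).
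- Otherwise $gE_i$ and $hE_i$ are distinct vertices of a mesh category, and these are never isomorphic.

If $p$ is $G$-invariant, the action of $G$ on $\mathcal K$ gives an action on $\tilde A$ with $h(i,g)=(i,hg)$ and $Fh=F$. So $F$ is then Galois with group $G$.

### Step 4. The functor $\Phi$

We construct submodules $\Phi(x)\subseteq F^*(\pi x)$ with two properties. First, $p(\alpha)$ maps $\Phi(x)$ into $\Phi(y)$ for every arrow $\alpha:x\to y$. Second, for all $x$, $i$ and $g$,
$$\bigoplus_{g'\in G}\Phi(x)(i,g')=\operatorname{Hom}(P_i,\pi x)=\bigoplus_{h\in G}\Phi(hx)(i,g).\tag{3}$$

For $x\in\tilde\Gamma^+$, let $\Phi(x)(i,g)$ be the image of $\mathcal K(gE_i,x)$ under $H^0p$. The first property is clear, and (3) is (2).

On $\tilde\Gamma^-$ we proceed from right to left, one fibre at a time. By left invariance, the meshes starting at the vertices $hx$, for $h\in G$, all have the same image
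$$0\to\pi x\xrightarrow{u}\bigoplus_{\alpha:x\to y}\pi y\xrightarrow{v}\tau^{-1}\pi x\to0.$$
Put $\Phi(hx)=u^{-1}\bigl(\bigoplus_\alpha\Phi(hy)\bigr)$. By induction, $\operatorname{Hom}(P_i,v)$ respects both decompositions in (3). So its kernel inherits both, and the construction is complete.

Thus $\Phi$ is a subfunctor of $F^*p$. The first equality in (3) says that $\Phi(x)$ is finite-dimensional and that the adjoint map $F_\lambda\Phi\to p$ is an isomorphism. In particular $\Phi$ is faithful.

*Fullness.* Let $\varphi:\Phi(x)\to\Phi(y)$ be a morphism. Write $F_\lambda\varphi=\sum_hp(u_h)$ with $u_h:x\to hy$. For $m\in\Phi(x)(i,g)$ we have $\varphi(m)=\sum_hp(u_h)m$, and the term indexed by $h$ lies in $\Phi(hy)(i,g)$. The second equality in (3) gives $\varphi=\Phi(u_1)$.

*Connectedness.* Each $\Phi(x)$ is indecomposable, since its push-down is, and $\Phi$ is nonzero on arrows. As $\tilde\Gamma$ is connected, all the $\Phi(x)$ are supported on one component of $\tilde A$. By (1), each $P_i$ has a nonzero map to a module in $\Gamma$. By (3), each $(i,g)$ therefore lies in the support of some $\Phi(x)$. Hence $\tilde A$ is connected.

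*Equivariance.* If $p$ is $G$-invariant, then $\Phi(hx)(i,hg)=\Phi(x)(i,g)$. This holds on $\tilde\Gamma^+$ by definition and on $\tilde\Gamma^-$ by induction. On morphisms $\Phi$ is the restriction of $F^*p$, so $\Phi$ is $G$-equivariant. ∎

This completes the proof for standard algebras.

## 5. The non-standard case

**Proposition 2.** *If $\pi$ admits a well-behaved covering functor $q$, then it admits a left invariant one.*

*Proof.* We make an invariant choice on $\tilde\Gamma^{\le}$ and extend it so that the mesh relations hold modulo $R^3$. Then we push the remaining defects away to the right.

A *bundle* is the nonempty set of all arrows $X\to Y$ between two given vertices of $\Gamma$.

**Step 1. The left part.** For each bundle $X\to Y$ in $\Sigma$, choose maps $w_a$, indexed by its arrows, that give a basis of $(R/R^2)(X,Y)$.

Extend this choice to $\Gamma^{\le}$ from right to left. At $X\in\Gamma^-$, the maps $w_{a'}$ already chosen form a sink map to $\tau^{-1}X$. Let the $w_a$, for $a$ leaving $X$, be the components of its kernel. They form a source map.

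Put $f(\alpha)=w_{\pi\alpha}$ on $\tilde\Gamma^{\le}$. The defects at vertices of $\tilde\Gamma^-$ are then zero.

**Step 2. The mesh relations modulo $R^3$.** For each bundle $b$ in $\Sigma$, form the bundles $b,b',b'',\dots$ for as long as they are defined. By (D), the primed ones end outside $\Gamma^{\le}$. Since priming is injective, all these bundles are distinct.

Over them we define $f$ successively, in the form $f(\alpha)=c_\alpha w_{\pi\alpha}$. Here $c_\alpha\in k^\times$, and the $w_a$ in each bundle give a basis modulo $R^2$. Over $\Sigma$ we have $c_\alpha=1$.

Suppose this has been done over a bundle $b$ from $X$ to $Y$, with $X$ non-injective. Choose an almost split sequence
$$0\to X\xrightarrow{u}Y^{|b|}\oplus Z\xrightarrow{v}\tau^{-1}X\to0$$
in which the components of $u$ in $Y^{|b|}$ are the $w_a$. Let the $w_{a'}$ be the corresponding components of $v$.

For $x$ over $X$, the image under $q$ of the mesh starting at $x$ is another almost split sequence. So it has the form $(\theta u,\ \mu v\theta^{-1})$ for some automorphisms $\theta$ and $\mu$. Modulo $R$, the map $\mu$ is a scalar $\mu_x\ne0$. Also, $\theta$ commutes modulo $R$ with the projection onto $Y^{|b|}$, because $Y$ is not a summand of $Z$. Summing over the lifts $\alpha$ of $b$ that leave $x$, we obtain
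$$\sum_\alpha q(\alpha')q(\alpha)\equiv\mu_x\sum_{a\in b}w_{a'}w_a\pmod{R^3}.$$
Put $c_{\alpha'}=\mu_x/c_\alpha$. The right-hand side then equals $\sum_\alpha f(\alpha')f(\alpha)$.

On all remaining arrows put $f=q$. Then $f$ is a frame. In a mesh starting in $\tilde\Gamma^+$, an arrow $\alpha$ has been redefined exactly when $\alpha'$ has. Hence $\delta_x(f)\in R^3$ for all non-injective $x$. Moreover $\delta_x(f)=0$ unless $\pi x\in\tau^{-m}\Sigma$ for some $m\ge0$.

**Step 3. Removing the defects.** Let $X\in\Gamma^+$ be non-injective and let $t\ge0$. Define $D_t(X)$ to be the span of the composites of irreducible maps
$$X=X_0\xrightarrow{u_1}X_1\to\cdots\xrightarrow{u_n}X_n=\tau^{-1}X,\qquad n\ge3,$$
between modules of $\Gamma$, for which there are $i$ and $m\ge0$ with
$$X_i\in\tau^{-m}\Sigma\quad\text{and}\quad mn-i\ge t.\tag{4}$$
We may always take $i\ge1$, since $(i,m)=(0,m)$ can be replaced by $(n,m+1)$. Then (4) forces $m\ge1$.

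For fixed $X$, we have $D_t(X)=0$ for large $t$. Indeed, (A) bounds the length $n$ of a nonzero composite. Since $\Gamma$ is locally finite, only finitely many modules $X_i$ can occur. By the uniqueness in (B), each lies in $\tau^{-m}\Sigma$ for at most one $m$. So $mn$ is bounded.

We construct frames $f_t$ with $\delta_x(f_t)\in D_t(\pi x)$ for all non-injective $x\in\tilde\Gamma^+$. By Step 2 and (C), we can take $f_0=f$.

Given $f_t$, write each such $\delta_x(f_t)$ as a sum of composites $u_n\cdots u_1$ satisfying (4) with $i\ge1$. Factor each $u_1$ through the source map given by $f_t$ at $x$. This yields
$$\delta_x(f_t)=\sum_{\alpha\text{ leaving }x}\eta_\alpha f_t(\alpha).$$
By (C), each $\eta_\alpha$ is a linear combination of maps $u_n\cdots u_2z$, where $z$ is a composite of $\ell\ge0$ irreducible maps. In particular $\eta_\alpha\in R^2$.

Simultaneously for all these $\alpha$, put
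$$f_{t+1}(\alpha')=f_t(\alpha')-\eta_\alpha,$$
and leave the other arrows unchanged. This is a frame, and by (D) it agrees with $f_t$ on $\tilde\Gamma^{\le}$.

Let $y\in\tilde\Gamma^+$ be non-injective, and let $\beta$ run over the arrows leaving $y$. By construction $\sum_\beta f_{t+1}(\beta')f_t(\beta)=0$. Therefore
$$\delta_y(f_{t+1})=\sum_\beta f_{t+1}(\beta')\bigl(f_{t+1}(\beta)-f_t(\beta)\bigr)=-\sum_\alpha f_{t+1}(\alpha'')\,\eta_\alpha,$$
where $\alpha$ runs over the arrows entering $y$ for which $\eta_\alpha$ is defined.

A term $f_{t+1}(\alpha'')u_n\cdots u_2z$ has length $n+\ell$ and passes through $X_i$ at position $i-1+\ell$. Since $m\ge1$,
$$m(n+\ell)-(i-1+\ell)\ge mn-i+1\ge t+1.$$
So $\delta_y(f_{t+1})\in D_{t+1}(\pi y)$, as required.

For each $x$, the defect $\delta_x(f_t)$ is zero for large $t$, and we then take $\eta_\alpha=0$ for the arrows leaving $x$. So $f_t$ is eventually constant on each arrow. The limit is a frame with zero defects. It defines a well-behaved functor $p$, invariant on $\tilde\Gamma^{\le}$.

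Finally, the maps in the definition of a covering functor are surjective for $p$, by (C). Their domains and codomains have equal finite dimension, because $q$ is a covering functor. So $p$ is a covering functor. ∎

The Theorem is now proved in full.

## 6. Why $p$ must be allowed to change

This section is not needed for the proof.

Let $A$ be the Kronecker algebra and $\Gamma$ its preinjective component. Its modules are $I_n$, of dimension $2n+1$, for $n\ge0$. The space $\operatorname{Hom}(I_n,I_m)$ consists of the forms of degree $n-m$ in $k[s,t]$, and composition is multiplication.

Let $\tilde\Gamma$ have vertices $(i,j)\in\mathbb Z^2$ with $i\le j$, lying over $I_{j-i}$. The group $G=\mathbb Z$ acts diagonally. For $i<j$, the arrows leaving $(i,j)$ and their images under $p$ are
$$(i,j)\xrightarrow{\ a_i\ }(i+1,j),\qquad(i,j)\xrightarrow{\ (-1)^ib_j\ }(i,j-1),$$
where $a_0=b_0=s+t$, and $a_i=s$, $b_i=t$ for $i\ne0$.

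The mesh relations hold, and $a_i,b_j$ are independent for $i<j$. So $p$ is well-behaved. It is a covering functor by the dimension count that ends Section 5, since $\Gamma$ is standard.

**Claim.** *There is no connected covering $F:\tilde A\to A$ with infinite fibres that admits a functor $\Phi$ with $F_\lambda\Phi\cong p$.*

*Proof.* Such an $\tilde A$ is the path category of a doubly infinite zigzag. Its finite-dimensional indecomposables are interval modules, and the Hom spaces between them have dimension at most one.

The module $L=\Phi(0,0)$ is simple. The modules $\Phi(0,1)$ and $\Phi(-1,0)$ are intervals of dimension three with simple socle. Consider the kernels of
$$\Phi(0,1)\to\Phi(1,1)\qquad\text{and}\qquad\Phi(-1,0)\to\Phi(-1,-1).$$
They are intervals of dimension two. Both map onto $L$, because the pairs $a_0,b_1$ and $a_{-1},b_0$ are independent. Both push down to $\ker(s+t:I_1\to I_0)$.

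There are two intervals of dimension two with top $L$. Their push-downs are quotients of the three-dimensional projective by different lines, so they are not isomorphic. Hence the two kernels are isomorphic, and so are their injective hulls $\Phi(0,1)$ and $\Phi(-1,0)$.

The two arrows leaving $(-1,1)$ now give two maps $\Phi(-1,1)\to\Phi(0,1)$. They push down to nonzero multiples of $s$ and $t$, so they are independent. This is a contradiction. ∎

For a non-concealed example, take the algebra $\bullet\to\bullet\rightrightarrows\bullet$ with radical square zero. This only adds a tail of two vertices to $\Gamma$, and the same argument applies.

The step that fails in [ABL] is Proposition 4.2(a). It asserts that, if a covering functor agrees on objects with a Galois covering, then both have the same push-downs on lifts of summands of tilting modules.

Write $s,t$ for the Kronecker arrows, and send consecutive arrows of the zigzag periodically to $s,\ t,\ s+t$. This is such a covering functor. The seven-dimensional postprojective module is a summand of a tilting module. This module and the push-down of one of its lifts have minimal projective presentations with matrices
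$$\begin{pmatrix}s&t&0\\0&s&t\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}s&t&0\\0&s+t&s\end{pmatrix}.$$
The first has rank two at every point of $\mathbb P^1$, and the second has rank one at $s=0$. So the two modules are not isomorphic. The Galois case of [ABL] is not affected.

## 7. Simple connectedness

For completeness we deduce [ABL, Theorem 2]. The deduction follows the original one.

**Corollary.** *Let $A$ be a standard laura algebra with connecting component $\Gamma$. The following are equivalent:*

*(a) $A$ has no proper connected Galois covering;*

*(b) $\mathrm{HH}^1(A)=0$;*

*(c) $\Gamma$ is simply connected;*

*(d) the orbit graph of $\Gamma$ is a tree.*

*If these conditions hold, $A$ is weakly shod.*

*Proof.* By [BG, 4.2], $\pi_1(\Gamma)$ is the fundamental group of the orbit graph. So it is free, and (c) and (d) are equivalent.

If (c) holds, $\Gamma$ has no oriented cycle, so $A$ is weakly shod [CL, 2.5]. For weakly shod algebras with a connecting component, (a)–(d) are equivalent by [LM, Corollary B].

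If (c) fails, $\pi_1(\Gamma)$ maps onto $\mathbb Z$. The Theorem then gives a connected Galois covering $F:\tilde A\to A$ with group $\mathbb Z$, so (a) fails.

Define a derivation of $A$ by $\partial F(u)=(n-m)F(u)$ for $u:(i,m)\to(j,n)$; compare [PS]. Suppose that $\partial=[z,-]$, and write $P_i=e_iA$. Then $z$ commutes with the $e_i$, and $z\equiv\sum\lambda_ie_i$ modulo the radical for some scalars $\lambda_i$. So the only eigenvalue of $\partial$ on $e_jAe_i$ is $\lambda_j-\lambda_i$.

It follows that the function $(i,n)\mapsto n-\lambda_i\in k$ is constant on the connected category $\tilde A$. But its values at $(i,0)$ and $(i,1)$ differ. Hence $\partial$ is not inner, and (b) fails. ∎
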